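\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gC}{\mathfrak{C}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Ends and the density problem]{Finite Volume Ends and the Density Problem\\ for Sobolev Spaces on Complete Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when compactly supported functions are dense in the Sobolev space $W^{k,p}$ of a complete Riemannian manifold. On surfaces which are curved at their own scale, Sobolev functions of order $k\ge2$ have boundary values at the ends, and density holds exactly when no end has finite area. This answers Hebey's density question in the remaining range $1\le p<2$. It also shows that the bound $\Ric\ge-\lambda(r)^2$ forces density in $W^{2,p}$, $p\le 2$, if and only if $\int^\infty dr/\lambda=\infty$. We further determine all pairs $(k,p)$ for which density follows from a lower Ricci bound, or from bounds on the curvature tensor and its first $m$ derivatives. In particular, density in $W^{4,p}$ fails on Cartan--Hadamard $3$-manifolds with curvature arbitrarily close to $-1$.
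\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold, let $W^{k,p}(M)$ be the space of functions whose covariant derivatives up to order $k$ lie in $L^p$, and let $W^{k,p}_0(M)$ be the closure of $C_c^\infty(M)$ in it. The equality
\begin{equation}\tag{$D_{k,p}$}
W^{k,p}_0(M)=W^{k,p}(M)
\end{equation}
is what allows one to integrate by parts and to extend inequalities from test functions to the whole space. For $k=1$ it always holds~\cite{au}, because the distance function provides cutoffs with small gradient. For $k\ge2$ the cutoffs have to be differentiated again, and curvature enters.

Many sufficient conditions are known. Aubin~\cite{au} and Hebey~\cite{he} assumed a positive injectivity radius and bounds on $k-2$ derivatives of the curvature. Impera, Rimoldi and Veronelli~\cite{irv1,irv2} allowed these bounds to grow, replaced the injectivity radius by the sectional curvature, and saved one derivative when $p=2$. For $k=2$ and $p\le2$ a lower Ricci bound is enough, and it may deteriorate quadratically, up to iterated logarithms~\cite{ba,irv1,hmrv}. For Cartan--Hadamard manifolds with polynomial curvature bounds see~\cite{mv}.

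Hebey~\cite[pp.~48--49]{he} asked whether completeness alone suffices. Veronelli~\cite{ve} showed that it does not if $k\ge2$ and $p\ge2$. For $p>2$, Honda, Mari, Rimoldi and Veronelli~\cite{hmrv} found counterexamples with sectional curvature bounded below. These manifolds have unbounded curvature. To our knowledge, it has remained open whether $(D_{k,p})$ can fail for $p<2$, whether quadratic growth is the true threshold for $p\le 2$, and whether bounded curvature suffices for large $k$. We answer these three questions.

Our method comes from the work of Kostenko, Mugnolo and Nicolussi on infinite metric graphs~\cite[Section~3]{kmn}. They proved that $H^1$ functions extend continuously to the ends of the graph, that a nonzero value is possible precisely at the ends of \emph{finite volume}, and that $H^1_0$ consists of the functions vanishing at all ends. A geodesically complete graph has no such ends. The point of the present paper is that a complete surface can nevertheless imitate an incomplete graph. On a curved cell of diameter $\ell$ the Hessian controls the oscillation of a function, just as the first derivative does on an edge of length $\ell^2$. A chain of cells with $\sum\ell_j=\infty$ and $\sum\ell_j^2<\infty$ is therefore infinitely long for the metric, but has finite length for $W^{2,p}$.

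The paper is arranged as follows. Section~\ref{sec:2} contains the basic facts on Sobolev spaces, ends and surfaces that we need.

In Section~\ref{sec:3} we carry the theory of~\cite{kmn} over to a class of surfaces. The main result there, Theorem~\ref{th:W0}, identifies $W^{k,p}_0$ with the space of functions vanishing at the ends, for all $k\ge2$ and $1\le p<\infty$. Its codimension is the number of ends of finite area.

Section~\ref{sec:4} treats curvature growth. For nondecreasing $\lambda$ and $p\le 2$, the bound $\Ric\ge-\lambda(r)^2$ implies $(D_{2,p})$ if and only if $\int^\infty dr/\lambda=\infty$ (Theorem~\ref{th:growth}). The sufficiency is known for regular $\lambda$. The necessity is the new part, and it supplies the missing counterexamples with $p<2$.

Section~\ref{sec:5} treats uniform bounds (Theorem~\ref{th:class}). Among the pairs with $k\ge2$, a lower Ricci bound implies $(D_{k,p})$ only for $k=2$, $p\le2$. Bounds on $m$ derivatives of the curvature imply it exactly for $k\le m+3$. In dimension at least three the latter restriction persists on Cartan--Hadamard manifolds, whose injectivity radius is infinite. There it is a derivative of the function that acquires a boundary value.

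Two further ideas are borrowed. Oscillations of the metric on an end of finite volume were first used in this problem in~\cite{ve}, and nearly conical points in~\cite{hmrv}.

\subsection*{Notation}
Manifolds are smooth, connected and without boundary, and functions are real valued. Always $1\le p<\infty$ and $1/p+1/p'=1$. The Gauss curvature of a surface is $K$, and $\osc_Uf=\sup_Uf-\inf_Uf$. We fix a smooth function $\eta\colon\R\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Constants $c,C>0$ may change from line to line.

\section{Sobolev spaces on manifolds}\label{sec:2}

\subsection{The density property}
We use the norm $\|f\|_{W^{k,p}}=\sum_{j=0}^k\|\nabla^jf\|_{L^p}$. Smooth functions of finite norm are dense in $W^{k,p}(M)$, see~\cite{ggp}, and compactly supported elements belong to $W^{k,p}_0(M)$. Multiplying the metric by a constant does not affect $(D_{k,p})$. We often use Kato's inequality $|d|T||\le|\nabla T|$ for a tensor field $T$.

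\begin{lemma}\label{lem:prod}
If $(D_{k,p})$ fails on $M$, then it fails on $M\times\R^d$.
\end{lemma}

\begin{proof}
Take $\beta\in C_c^\infty(\R^d)$ with $\int\beta^2=1$. The maps $f\mapsto f\otimes\beta$ and $F\mapsto\int F(\cdot,y)\beta(y)\,dy$ are bounded between the two Sobolev spaces. The second one is a left inverse of the first and sends test functions to test functions. Hence $f\otimes\beta\in W_0^{k,p}$ implies $f\in W^{k,p}_0$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $(c_j)$ be bounded linear functionals on $W^{k,p}(M)$ such that $c_j(f)\to0$ for $f\in C_c^\infty(M)$ and
\[
\sum_j|c_{j+1}(f)-c_j(f)|\le C\|f\|_{W^{k,p}}
\]
for all smooth $f$. If $\lim c_j(F)\ne0$ for some smooth $F\in W^{k,p}(M)$, then $(D_{k,p})$ fails.
\end{lemma}

\begin{proof}
The functional $\lim c_j$ is bounded on the smooth elements of $W^{k,p}(M)$. It vanishes on $C_c^\infty(M)$ but not at $F$.
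\end{proof}

\subsection{Ends}
An \emph{end} $\gamma$ of $M$ is represented by a decreasing sequence $(U_j)$ of nonempty connected open sets with compact boundaries and $\bigcap\overline{U_j}=\emptyset$. Two sequences represent the same end if each member of either contains a member of the other. Let $\gC(M)$ be the set of ends. Then $\widehat M=M\cup\gC(M)$ is a compact Hausdorff space, in which the sets $U_j$, together with the ends they contain, form a neighborhood base of $\gamma$~\cite{fr}. As in~\cite{kmn}, we say that $\gamma$ has \emph{finite volume} if $\vol(U_j)<\infty$ for some $j$, and we write $\gC_0(M)$ for the set of such ends.

\begin{lemma}\label{lem:one}
Let $\gamma\in\gC_0(M)$ be represented by $(U_j)$ with $\vol(U_0)<\infty$. There is a smooth function which belongs to every $W^{k,p}(M)$, vanishes outside $U_0$ and equals $1$ near $\gamma$.
\end{lemma}

\begin{proof}
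Take $(1-\chi)\mathbf 1_{U_0}$, where $\chi\in C_c^\infty(M)$ equals $1$ near $\partial U_0$. The differential of this function has compact support.
\end{proof}

\subsection{Curvature and derivatives on a surface}

\begin{lemma}\label{lem:surf}
Let $f$ be a smooth function on a surface.
\begin{itemize}
\item[(i)] If the surface is not flat and $\nabla^kf=0$ for some $k\ge1$, then $f$ is constant.
\item[(ii)] For $k\ge4$,
\[
|\nabla^{k-3}K|\,|df|\le C_k\Big(|\nabla^kf|+\sum_{j=0}^{k-4}|\nabla^jK|\,|\nabla^{k-2-j}f|\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to show that $\nabla^2S=0$ implies $\nabla S=0$ for every covariant tensor field $S$. Work on an oriented disc where $K\ne0$. Let $J$ be the rotation by a right angle, acting on tensors as a derivation $\mathcal J$. The Ricci identity, applied to $S$ and to $\nabla S$, gives $\mathcal JS=0$ and $\mathcal J\nabla S=0$. Since $\mathcal J$ is parallel, also $\mathcal J(\nabla_vS)=0$ for every vector $v$. Therefore
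\[
0=(\mathcal J\nabla S)(v)=\mathcal J(\nabla_vS)-\nabla_{Jv}S=-\nabla_{Jv}S.
\]
So the parallel tensor $\nabla S$ vanishes on the disc, and hence everywhere.

(ii) We have $K\,df=\operatorname{div}\nabla^2f-d\Delta f$, and the right hand side is a difference of two traces of $\nabla^3f$. Differentiate this identity $k-3$ times.
\end{proof}

\section{Ends and $W^{k,p}(M)$}\label{sec:3}

In this section $k\ge2$, and $(M,g)$ is a noncompact surface of the following kind.

\begin{hypothesis}\label{hyp}
The metric has the form $g=\ell^2g_0$, where:
\begin{itemize}
\item[(i)] $g_0$ is complete, its injectivity radius exceeds $2r_0$ for some $r_0>0$, and its curvature is bounded together with all derivatives;
\item[(ii)] $\ell>0$ is smooth and bounded, and all $g_0$-derivatives of $\log\ell$ of positive order are bounded;
\item[(iii)] there is $c>0$ such that every $g_0$-ball of radius $r_0$ contains a point at which $\ell^2|K_g|\ge c$.
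\end{itemize}
\end{hypothesis}

Thus $\ell$ is the scale on which $g$ is regular, and $g$ is not close to flat on that scale. The metric $g$ need not be complete. Norms and volumes refer to $g$.

\subsection{Boundary values}
Choose a maximal $r_0/4$-separated set $\{x_i\}$ for $g_0$. The $g_0$-balls $B_i$ of radius $r_0$ around these points will be called \emph{cells}. Each cell meets a bounded number of others. On $B_i$ the function $\ell$ is comparable to $\ell_i=\ell(x_i)$, and $\vol(B_i)$ is comparable to $\ell_i^2$. Let $c_i=c_i(f)$ be the mean of $f$ over $B_i$ in $g_0$-normal coordinates.

\begin{lemma}\label{lem:cell}
For all $i$ and all $f\in W^{k,p}(B_i)$,
\begin{gather}
\|\nabla^j(f-c_i)\|_{L^p(B_i)}\le C\ell_i^{k-j}\|\nabla^kf\|_{L^p(B_i)},\qquad0\le j\le k,\label{eq:cell}\\
\osc_{B_i}f\le C\int_{B_i}|\nabla^2f|.\label{eq:osc}
\end{gather}
\end{lemma}

\begin{proof}
In normal coordinates the metrics $\ell_i^{-2}g$ form a family of metrics on a fixed closed disc $D$. Its closure $\mathcal G$ in $C^\infty$ is compact and, by (iii), contains no flat metric. We claim that
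\begin{equation}\label{eq:disc}
\|f\|_{W^{k,p}(D)}\le C\|\nabla_h^kf\|_{L^p(D)}
\end{equation}
for all $h\in\mathcal G$ and all $f$ of mean zero. Otherwise there are $h_\nu\to h$ in $\mathcal G$ and functions $f_\nu$ of mean zero and norm one with $\nabla^k_{h_\nu}f_\nu\to0$ in $L^p$. By Rellich's theorem a subsequence converges in $W^{k-1,p}(D)$. The difference $\nabla_{h_\nu}^k-\partial^k$ has order at most $k-1$, so the subsequence converges in $W^{k,p}(D)$. Its limit $f$ has mean zero and norm one, and $\nabla_h^kf=0$. This equation makes $f$ smooth, which contradicts Lemma~\ref{lem:surf}(i).

Rescaling \eqref{eq:disc} gives \eqref{eq:cell}. To obtain \eqref{eq:osc}, use \eqref{eq:disc} with $k=2$, $p=1$ and the planar embedding $W^{2,1}(D)\subset C(D)$, see~\cite[Theorem~4.12]{af}. Both sides of \eqref{eq:osc} are scale invariant.
\end{proof}

\begin{proposition}\label{prop:ext}
Every $f\in W^{2,p}(M)$ extends continuously to $\widehat M$, and $\sup|f|\le C\|f\|_{W^{2,p}}$.
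\end{proposition}

\begin{proof}
If $V$ is a connected union of cells, then \eqref{eq:osc} and the bounded overlap give
\begin{equation}\label{eq:chain}
\osc_Vf\le C\int_V|\nabla^2f|\le C\vol(V)^{1/p'}\|\nabla^2f\|_{L^p(V)}.
\end{equation}
Let $U$ be open and connected, and let $U^*$ be the union of the cells meeting $U$. We claim that
\begin{equation}\label{eq:U}
\osc_Uf\le C\|f\|_{W^{2,p}(U^*)}.
\end{equation}
If $\vol(U^*)\le1$, this is \eqref{eq:chain}. Otherwise let $x\in U$. Starting from a cell that contains $x$ and adding one cell at a time, we find a connected union of cells $V\subset U^*$ with $x\in V$ and $1<\vol(V)\le1+\sup_i\vol(B_i)$. By \eqref{eq:chain},
\[
|f(x)|\le\osc_Vf+\frac1{\vol(V)}\int_V|f|\le C\|f\|_{W^{2,p}(U^*)},
\]
and \eqref{eq:U} follows.

If $(U_j)$ represents an end $\gamma$, then $U_j^*$ eventually misses any given compact set. Hence $\osc_{U_j}f\to0$, which defines $f(\gamma)$ and proves continuity at $\gamma$. The bound on $\sup|f|$ follows from \eqref{eq:U} with $U=M$ and the bound on $|c_i|$ for one fixed cell.
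\end{proof}

\begin{corollary}\label{cor:nontriv}
There is $f\in W^{k,p}(M)$ with $f(\gamma)\ne0$ if and only if $\gamma\in\gC_0(M)$.
\end{corollary}

\begin{proof}
If $f(\gamma)\ne0$, then $|f|\ge|f(\gamma)|/2$ on some $U_j$, so $\vol(U_j)<\infty$. The converse is Lemma~\ref{lem:one}.
\end{proof}

\subsection{Description of $W^{k,p}_0(M)$}

\begin{theorem}\label{th:W0}
Assume Hypothesis~\ref{hyp}, and let $k\ge2$, $1\le p<\infty$. Then
\[
W^{k,p}_0(M)=\{f\in W^{k,p}(M):\ f(\gamma)=0\text{ for all }\gamma\in\gC_0(M)\}.
\]
\end{theorem}

\begin{proof}
The inclusion ``$\subset$'' follows from Proposition~\ref{prop:ext}. Conversely, let $f$ vanish on $\gC_0(M)$. By Corollary~\ref{cor:nontriv} it vanishes at all ends. Since $\widehat M$ is compact, $f$ tends to zero at infinity, and so $c_i\to0$.

Choose a partition of unity $(\varphi_i)$ with $\varphi_i$ supported in the $g_0$-ball of radius $r_0/2$ around $x_i$ and $|\nabla^j\varphi_i|\le C_j\ell_i^{-j}$. Write
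\begin{equation}\label{eq:split}
f=\sum_i\varphi_i(f-c_i)+\sum_ic_i\varphi_i.
\end{equation}
By \eqref{eq:cell} and the boundedness of $\ell$, we have $\|\varphi_i(f-c_i)\|_{W^{k,p}}\le C\|\nabla^kf\|_{L^p(B_i)}$. The cells have bounded overlap, so the first series converges in $W^{k,p}(M)$. Its sum therefore lies in $W_0^{k,p}(M)$.

Write $i\sim j$ if the supports of $\varphi_i$ and $\varphi_j$ meet. For a sequence $b=(b_i)$ put
\begin{equation}\label{eq:graph}
\|b\|^p=\sum_i\ell_i^2|b_i|^p+\sum_{i\sim j}\ell_i^{2-kp}|b_i-b_j|^p.
\end{equation}
On $\supp\varphi_i$ we have $\nabla^a\sum_jb_j\varphi_j=\sum_{j\sim i}(b_j-b_i)\nabla^a\varphi_j$ for $a\ge1$. Hence
\[
\Big\|\sum_ib_i\varphi_i\Big\|_{W^{k,p}}\le C\|b\|.
\]
If $i\sim j$, then $B_i\cap B_j$ has area at least $c\ell_i^2$. So \eqref{eq:cell} gives $\|(c_i)\|\le C\|f\|_{W^{k,p}}<\infty$.

Now we truncate, as in~\cite[Theorem~3.12]{kmn} and~\cite{ghklw}. Let $T_\varepsilon(s)=\max(-\varepsilon,\min(s,\varepsilon))$. The sequence $(c_i-T_\varepsilon c_i)$ has finite support. The map $T_\varepsilon$ is $1$-Lipschitz, fixes $0$, and tends to zero pointwise as $\varepsilon\to0$. By dominated convergence $\|(T_\varepsilon c_i)\|\to0$. Thus the second series in \eqref{eq:split} also lies in $W^{k,p}_0(M)$.
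\end{proof}

Distinct ends have disjoint neighborhoods, so Lemma~\ref{lem:one} yields the following.

\begin{corollary}\label{cor:codim}
Under Hypothesis~\ref{hyp}, the codimension of $W^{k,p}_0(M)$ in $W^{k,p}(M)$ is $\#\gC_0(M)$, where all infinite values are identified. In particular, $(D_{k,p})$ holds if and only if every end has infinite area.
\end{corollary}

\begin{remark}
For $k=2$, the norm \eqref{eq:graph} is equivalent to the $W^{1,p}$ norm of the edgewise affine extension of $b$ to a metric graph. This graph has one vertex for each cell, and the edge $i\sim j$ has length comparable to $\ell_i^2$. Completeness of $g$, in contrast, is governed by the lengths $\ell_i$.
\end{remark}

\section{Growth of the curvature}\label{sec:4}

\subsection{The threshold}
In this section $r$ is the distance from a fixed point.

\begin{theorem}\label{th:growth}
Let $n\ge2$ and let $\lambda\colon[0,\infty)\to(0,\infty)$ be nondecreasing.
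\begin{itemize}
\item[(i)] If $\int_0^\infty ds/\lambda(s)=\infty$, then every complete $n$-manifold with $\Ric\ge-\lambda(r)^2$ satisfies $(D_{2,p})$ for $1\le p\le2$.
\item[(ii)] If $\int_0^\infty ds/\lambda(s)<\infty$, then there is a complete $n$-manifold with $|\Sec|\le\lambda(r)^2$ and $\Ric\ge-\lambda(r)^2$ on which $(D_{k,p})$ fails for all $k\ge2$ and $1\le p<\infty$.
\end{itemize}
\end{theorem}

Together with Aubin's theorem this settles Hebey's question for all exponents.

\begin{corollary}
Let $n\ge2$, $k\ge1$ and $1\le p<\infty$. Then $(D_{k,p})$ holds on all complete $n$-manifolds if and only if $k=1$.
\end{corollary}

\subsection{Proof of Theorem~\ref{th:growth}(ii)}
By Lemma~\ref{lem:prod} we may take $n=2$, since a Euclidean factor preserves the curvature bounds. On $\R\times(\R/\Z)$ let
\[
g_0=dt^2+(2+\cos t)^2dz^2,\qquad K_0=\frac{\cos t}{2+\cos t}.
\]
This metric is periodic, so it satisfies Hypothesis~\ref{hyp}(i) for some $r_0$. Moreover $|K_0|\le1$, and there is $c\in(0,1)$ such that every ball of radius $r_0$ contains a point with $|K_0|\ge2c$.

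The function $a(s)=2/\lambda(s/2)$ is nonincreasing and integrable. For a small $\delta>0$ with $e^{2\delta}\le2$, define
\[
s_0=0,\quad l_0=a(0),\qquad s_{j+1}=s_j+l_j,\quad l_{j+1}=\max\{e^{-\delta}l_j,\ a(s_{j+1})\}.
\]
Then $l_j\ge a(s_j)$ and $e^{-\delta}l_j\le l_{j+1}\le l_j$. If $(s_j)$ were bounded, then $(l_j)$ would be summable and bounded away from zero. Hence $\sum l_j=\infty$. On the other hand,
\[
l_{j+1}^2\le e^{-2\delta}l_j^2+a(s_{j+1})l_j\le e^{-2\delta}l_j^2+\int_{s_j}^{s_{j+1}}a,
\]
and summation gives $\sum l_j^2<\infty$.

Take $0\le\vartheta\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\vartheta(t-j)=1$, and set
\[
\log\ell(t)=\sum_{j\in\Z}\vartheta(t-j)\log l_{|j|},\qquad g=\ell^2g_0.
\]
Then $l_{j+1}\le\ell(t)\le l_j$ for $j\le|t|\le j+1$, and each derivative of $\log\ell$ is $O(\delta)$. Choose $\delta$ so that $|\Delta_0\log\ell|\le c$. Since $\ell^2K_g=K_0-\Delta_0\log\ell$, Hypothesis~\ref{hyp} holds and $|K_g|\le2\ell^{-2}$. The metric $g$ is complete because $\sum l_j=\infty$, and it has finite area because $\sum l_j^2<\infty$. By Corollary~\ref{cor:codim}, $W^{k,p}_0$ has codimension two for all $k\ge2$ and all $p$.

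Finally, let the base point lie on $\{t=0\}$. If $j\le|t|\le j+1$, then $r\ge e^{-\delta}s_j\ge s_j/2$. Hence $\ell\ge e^{-\delta}a(s_j)\ge2e^{-\delta}/\lambda(r)$, and so $|K_g|\le\lambda(r)^2$. \qed

\subsection{Proof of Theorem~\ref{th:growth}(i)}
The weighted use of Bochner's formula below follows~\cite{irv1,hmrv}. We give the details because no regularity of $\lambda$ is assumed.

\begin{lemma}\label{lem:cut}
Under the assumptions of Theorem~\ref{th:growth}(i) there are functions $\chi_R\in C_c^\infty(M;[0,1])$, $R\ge1$, equal to $1$ on any given compact set for large $R$, such that
\[
(1+\lambda(r))|\nabla\chi_R|+|\Delta\chi_R|\le C/R.
\]
\end{lemma}

\begin{proof}
Put
\[
L(s)=\inf_{s'\ge0}\big(\min\{1,1/\lambda(s')\}+|s-s'|/100\big).
\]
This function is $1/100$-Lipschitz, and $\min\{1,1/\lambda(s+100)\}\le L(s)\le\min\{1,1/\lambda(s)\}$. In particular $\int_0^\infty L=\infty$. Write $L(x)=L(r(x))$. On $B(x,20L(x))$ we have $\Ric\ge-2L(x)^{-2}$.

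Choose a maximal disjoint family of balls $B(x_i,L_i/3)$, where $L_i=L(x_i)$. The balls $B(x_i,L_i)$ cover $M$. By the Bishop--Gromov inequality the balls $B(x_i,2L_i)$ have bounded overlap. The construction of Cheeger and Colding~\cite[Theorem~6.33]{cc}, which is local, gives smooth functions with values in $[0,1]$, equal to $1$ on $B(x_i,L_i)$ and supported in $B(x_i,2L_i)$, whose gradients are at most $C/L_i$ and whose Laplacians are at most $C/L_i^2$ in modulus. Dividing them by their sum, we get a partition of unity $(\psi_i)$ with the same bounds.

Let $\rho_0(x)=\int_0^{r(x)}L$ and $\rho=\sum_i\rho_0(x_i)\psi_i$. On $\supp\psi_i$ we have $|\rho_0-\rho_0(x_i)|\le CL^2$. Hence $|\rho-\rho_0|\le C$, $|\nabla\rho|\le CL$ and $|\Delta\rho|\le C$. As $\rho$ is proper, $\chi_R=\eta(2-\rho/R)$ has the required properties.
\end{proof}

Let $f\in W^{2,p}(M)$ be smooth and write $\chi=\chi_R$. Put $\psi=\Phi(f)$, where $\Phi(s)=(s^2+\varepsilon^2)^{p/2}$. Multiplying Bochner's formula for $\chi$ by $\psi$ and integrating, we get
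\[
\int\psi|\nabla^2\chi|^2=\int\Big(\tfrac12|\nabla\chi|^2\Delta\psi+\psi(\Delta\chi)^2+\Delta\chi\langle\nabla\psi,\nabla\chi\rangle-\psi\Ric(\nabla\chi,\nabla\chi)\Big).
\]
Here $\Delta\psi=\Phi''(f)|\nabla f|^2+\Phi'(f)\Delta f$ and $\Phi''\ge0$. Let $\zeta\colon M\to[0,1]$ be $1$-Lipschitz, compactly supported and equal to $1$ on $\supp\chi$. Then
\[
\int\zeta\,\Phi''(f)|\nabla f|^2=-\int\Phi'(f)\big(\zeta\Delta f+\langle\nabla\zeta,\nabla f\rangle\big).
\]
Together with Lemma~\ref{lem:cut} this gives
\[
\int\psi|\nabla^2\chi|^2\le\frac C{R^2}\int_{\supp\zeta}\Big(\Phi(f)+|\Phi'(f)|\,\big(|\nabla f|+|\Delta f|\big)\Big).
\]
Letting $\varepsilon\to0$, we obtain $\int|f|^p|\nabla^2\chi|^2\le CR^{-2}\|f\|^p_{W^{2,p}}$. Since $p\le2$, H\"older's inequality now shows that $\|f\nabla^2\chi_R\|_{L^p}\le CR^{-1}\|f\|_{W^{2,p}}$. By the Leibniz rule, $\chi_Rf\to f$ in $W^{2,p}(M)$. \qed

\section{Uniform curvature bounds}\label{sec:5}

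The aim of this section is the following classification.

\begin{theorem}\label{th:class}
Let $n\ge2$, $k\ge2$, $1\le p<\infty$ and $m\ge0$.
\begin{itemize}
\item[(i)] Property $(D_{k,p})$ holds on every complete $n$-manifold with Ricci curvature bounded below if and only if $k=2$ and $p\le2$. In all other cases there is a counterexample with $\Sec\ge-1$.
\item[(ii)] Property $(D_{k,p})$ holds on every complete $n$-manifold with $\sup|\nabla^j\Rm|<\infty$ for $0\le j\le m$ if and only if $k\le m+3$. If $k\ge m+4$ and $n\ge3$, the counterexample can be chosen to be a Cartan--Hadamard manifold.
\end{itemize}
\end{theorem}

In (i), the positive statement and the case $p>2$ are known~\cite{ba,hmrv}; the case $k\ge3$, $p\le2$ is new. For the positive statement in (ii) with $p\le2$, compare~\cite{irv2,hmrv}.

\subsection{Nearly conical points}

\begin{proposition}\label{prop:cone}
There is a complete surface with $K\ge-1$ on which $(D_{k,p})$ fails for $k\ge3$ and all $p$, and for $k=2$ and $p>2$.
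\end{proposition}

\begin{proof}
Start from the hyperbolic metric $g_0=dt^2+e^{-2t}dz^2$ on $\R\times(\R/\Z)$. Let $t_0=0$, $\delta_j=e^{-t_j}/100$ and $t_{j+1}=t_j+\delta_j$. Then $t_j\to\infty$ and $\sum\delta_j^2<\infty$. Let $B_j$ and $D_j$ be the $g_0$-balls around $(t_j,0)$ of radii $2\delta_j$ and $\delta_j/4$. The $B_j$ are embedded discs with bounded overlap, and the $D_j$ are disjoint.

We change the metric conformally on each $D=D_j$. Write $\delta=\delta_j$, and let $s$ be the $g_0$-distance from the center. Put $\kappa=\delta^2$ and $\sigma=\frac\delta8e^{-1/\kappa}$. Choose a smooth function $\beta$ with values in $[0,1]$ which vanishes outside $[\sigma/2,\delta/5]$, is nondecreasing on $[0,\sigma]$, equals $1$ on $[\sigma,\delta/8]$ and satisfies $\beta'\ge-20/\delta$. Set
\[
\phi(s)=\kappa\int_s^\infty\frac{\beta(u)}{\sinh u}\,du,\qquad g=e^{2\phi}g_0.
\]
Then $0\le\phi\le2$ and $-\Delta_0\phi=\kappa\beta'/\sinh s\ge-160$. So $g$ is uniformly equivalent to $g_0$, and $K=e^{-2\phi}(-1-\Delta_0\phi)\ge-161$. A constant rescaling at the end gives $K\ge-1$.

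For $\sigma\le s\le\delta/8$, the total curvature inside the circle of radius $s$ is $2\pi(\kappa+1-\cosh s)$, which lies in $[\pi\kappa,2\pi\kappa]$. Parallel transport around this circle is the rotation by that angle, so it moves a unit covector by at least $\kappa$. Let $f$ be smooth, and let $a(s)$ and $b(s)$ be the angular means of $|df|$ and $|\nabla^2f|$. It follows that
\[
\kappa\,a(s)\le Cs\,b(s),\qquad\sigma\le s\le\delta/8.
\]
Put $R=\delta/4$ and $E=\int_0^Rb\,ds$. Since $\kappa\int_\sigma^{\delta/8}ds/s=1$, we have $\min a\le CE$. Also $|a'|\le Cb$, and so $a\le CE$ on $[0,R]$. Thus $\int_D|df|\le C\delta^2E$, and Poincar\'e's inequality for the function $|df|$ on $B_j$ gives
\begin{equation}\label{eq:cone}
\frac1{\delta_j}\int_{B_j}|df|\le C\delta_jE+C\int_{B_j}|\nabla^2f|.
\end{equation}

We estimate $E$ in two ways. Integrating the derivative of $s(1-s/R)b(s)$ gives $E\le\frac2R\int_0^Rsb\,ds+\int_0^Rs|b'|\,ds$. Hence
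\[
\delta E\le C\int_D\big(|\nabla^2f|+|\nabla^3f|\big).
\]
For $p>2$, H\"older's inequality gives instead
\[
\delta E\le C\delta\int_D\frac{|\nabla^2f|}s\le C_p\,\delta^{2/p'}\|\nabla^2f\|_{L^p(D)}.
\]

Let $c_j(f)$ be the mean of $f$ over $B_j$. By Poincar\'e's inequality, $|c_{j+1}-c_j|\le C\delta_j^{-1}\int_{B_j\cup B_{j+1}}|df|$. Now sum \eqref{eq:cone} over $j$ and use $\sum\delta_j^2<\infty$. We obtain $\sum|c_{j+1}-c_j|\le C\|f\|_{W^{k,p}}$ for all the pairs $(k,p)$ in the statement. The end $t\to+\infty$ has finite area, so Lemmas~\ref{lem:trace} and~\ref{lem:one} complete the proof.
\end{proof}

\subsection{Oscillating curvature}
Fix $k\ge4$ and $0<\varepsilon\le1$, and put
\[
\phi_0(t)=\varepsilon\,\eta(t)\,e^{-6(k-2)t}\sin(e^{6t}),\qquad h_\pm=dt^2+e^{\pm2t+2\phi_0(t)}dz^2.
\]
The derivatives of $\phi_0$ up to order $k-2$ are $O(\varepsilon)$, whereas for $t\ge1$
\begin{equation}\label{eq:top}
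\phi_0^{(k-1)}(t)=\varepsilon\,6^{k-1}e^{6t}\sin^{(k-1)}(e^{6t})+O(\varepsilon).
\end{equation}
The curvature of $h_\pm$ is $K=-(\phi_0'\pm1)^2-\phi_0''$. Hence $\nabla^iK$ is bounded for $i\le k-4$.

\begin{lemma}\label{lem:osc}
For either metric $h_\pm$, all sufficiently large $j$, all $z$, and all $f$ smooth near the segment $[j,j+2]\times\{z\}$,
\[
\int_j^{j+2}|df|(t,z)\,dt\le Ce^{-6j}\sum_{i=2}^k\int_j^{j+2}|\nabla^if|(t,z)\,dt.
\]
\end{lemma}

\begin{proof}
The $t$-lines are unit speed geodesics, so $|\nabla^{k-3}K|\ge|K^{(k-3)}|\ge|\phi_0^{(k-1)}|-C$. Let $G$ be the set of $t$ with $|\sin^{(k-1)}(e^{6t})|\ge1/2$. By \eqref{eq:top} and Lemma~\ref{lem:surf}(ii),
\[
|df|\le Ce^{-6t}\sum_{i=2}^k|\nabla^if|\qquad\text{for large }t\in G.
\]
Divide $[j,j+2]$ into intervals $I$ with lengths between $2e^{-6j}$ and $4e^{-6j}$. On each of them the phase $e^{6t}$ increases by more than $2\pi$, at an almost constant rate. So $G$ occupies a fixed proportion of $I$, and Kato's inequality gives
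\[
\int_I|df|\,dt\le C\int_{I\cap G}|df|\,dt+C|I|\int_I|\nabla^2f|\,dt.
\]
Summing over $I$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:cusp}
On the complete surface $(\R\times(\R/\Z),h_-)$, property $(D_{k,p})$ fails for all $p$.
\end{proposition}

\begin{proof}
Let $c_j(f)=\int f(j,z)\,dz$. The area element is comparable to $e^{-t}dt\,dz$. So Lemma~\ref{lem:osc} gives $|c_{j+1}-c_j|\le Ce^{-5j}\|f\|_{W^{k,p}}$ for large $j$. Apply Lemmas~\ref{lem:trace} and~\ref{lem:one}.
\end{proof}

\subsection{A Cartan--Hadamard manifold}
In the next example the only end has infinite volume. We make functions almost constant on a family of surfaces which diverge from each other. The derivative across these surfaces then has a boundary value, and this value can be nonzero although the function itself decays.

\begin{proposition}\label{prop:CH}
For every $k\ge4$ and $\varepsilon_0>0$ there is a complete metric on $\R^3$ with $|\Sec+1|\le\varepsilon_0$ and with $\nabla^i\Rm$ bounded for $i\le k-4$, for which $(D_{k,p})$ fails for all $p$.
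\end{proposition}

\begin{proof}
\emph{The metric.} Take $\beta\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and put
\[
g=dt^2+e^{2t+2\phi}dz^2+e^{2t}dy^2,\qquad\phi=\phi_0(t)\beta(e^ty)\beta(e^tz).
\]
For $\phi=0$ this is the hyperbolic metric. The fields $X_1=\partial_t$, $X_2=e^{-t}\partial_z$, $X_3=e^{-t}\partial_y$ have constant structure coefficients. All $X$-derivatives up to order $k-2$ of $\phi$, and also of $X_3\phi$, are $O(\varepsilon)$. The frame $e_1=X_1$, $e_2=e^{-\phi}X_2$, $e_3=X_3$ is $g$-orthonormal, and its connection coefficients involve at most one derivative of $\phi$. Hence $g$ is complete, $|\Sec+1|\le C\varepsilon$, and $\nabla^i\Rm$ is bounded for $i\le k-4$. We fix $\varepsilon$ with $C\varepsilon\le\varepsilon_0$.

\emph{A Sobolev function.} Take $\tilde\beta\in C_c^\infty(\R)$ equal to $1$ on $[-3,3]$, and let
\[
F=y\,\tilde\beta(e^ty)\,\tilde\beta(e^tz)\,\eta(t+2).
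\]
It is supported in a tube around the $t$-axis, contained in $\{t\ge-2\}$, whose cross sections have bounded area. Outside $\supp\phi$ the metric is hyperbolic, and $|\nabla^iF|\le C_ie^{-t}$. Near $\supp\phi$ we have $F=y$. In the coframe $(\omega^a)$ dual to $(e_a)$,
\[
dy=e^{-t}\omega^3,\qquad\nabla^2y=e^{-t}\big((X_3\phi)\,\omega^2\otimes\omega^2-\omega^1\otimes\omega^3-\omega^3\otimes\omega^1\big).
\]
Differentiating $k-2$ more times involves at most $k-2$ derivatives of $\phi$ and of $X_3\phi$. So $|\nabla^iF|\le Ce^{-t}$ everywhere for $i\le k$, and $F\in W^{k,p}$ for all $p$.

\emph{The boundary value.} For large $j$ let
\[
I_j=[-e^{-j-2},e^{-j-2}],\qquad Q_j=[j,j+2]\times I_j,\qquad P_j=Q_j\times I_j,
\]
where the variables are ordered as $(t,z,y)$. On $P_j$ use $Z=e^{j+2}z$ and $Y=e^{j+2}y$, which range over $[-1,1]$. The volume element is then comparable to $dt\,dZ\,dY$. Let $f$ be smooth, and put $N_j=\|f\|_{W^{k,1}(P_j)}\le C\|f\|_{W^{k,p}}$. Let $G$ stand for either $\partial_tf$ or $\partial_Zf$.

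Near $P_j$ the metric is the warped product $h_++e^{2t}dy^2$. The slices $y=\mathrm{const}$ are totally geodesic, so the covariant derivatives of the restriction of $f$ to a slice are restrictions of those of $f$. Applying Lemma~\ref{lem:osc} on each slice, we get
\[
\int_{P_j}|G|\le Ce^{-6j}N_j.
\]
Moreover $\nabla_{e_3}e_1=e_3$, $\nabla_{e_3}e_2=0$ and $\nabla_{e_3}e_3=-e_1$ on $P_j$. The fields $\partial_t$, $\partial_Z$, $\partial_Y$ are multiples of $e_1$, $e_2$, $e_3$ by bounded factors independent of $Y$. Therefore $|\partial_Y^3G|\le C\sum_{i\le4}|\nabla^if|$, and $\int_{P_j}|\partial_Y^3G|\le CN_j$.

For $0<\theta\le1$ we have the one dimensional inequality
\[
|G'(0)|\le C\theta^{-2}\int_{-1}^1|G|\,dY+C\theta\int_{-1}^1|G'''|\,dY,
\]
which follows from the case $\theta=1$ by scaling. Take $\theta=e^{-2j}$ and integrate over $(t,Z)$. For $u=\partial_yf|_{y=0}=e^{j+2}\partial_Yf|_{Y=0}$ this gives
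\[
\int_{Q_j}\big(|\partial_tu|+|\partial_Zu|\big)\,dt\,dZ\le Ce^{-j}N_j.
\]

Let $c_j(f)$ be the mean of $u$ over $Q_j$, which is a bounded functional on $W^{k,p}$. The intersection $Q_j\cap Q_{j+1}$ is a fixed proportion of both rectangles. So Poincar\'e's inequality yields
\[
|c_{j+1}-c_j|\le Ce^{-j}(N_j+N_{j+1})\le Ce^{-j}\|f\|_{W^{k,p}}.
\]
Since $c_j(F)=1$ for all large $j$, Lemma~\ref{lem:trace} applies.
\end{proof}

\subsection{Cutoff functions}

\begin{proposition}\label{prop:pos}
If $M$ is complete and $\nabla^j\Rm$ is bounded for $0\le j\le m$, then $(D_{k,p})$ holds for $k\le m+3$ and all $p$.
\end{proposition}

\begin{proof}
We may assume $|\Sec|\le1$. Let $\chi_R$ be given by Lemma~\ref{lem:cut} with constant $\lambda$, and let $P_t$ be the heat semigroup. Take $0\le\vartheta\in C_c^\infty(0,1)$ with $\int\vartheta=1$, and set $u=\int\vartheta(t)P_t\chi_R\,dt$. The semigroup is a contraction on $L^\infty$, and $\partial_tP_t\chi_R=P_t\Delta\chi_R$. Integrating by parts in $t$, we obtain
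\begin{equation}\label{eq:heat}
|u-\chi_R|\le C/R,\qquad|\Delta^lu|\le C_l/R\quad(l\ge1).
\end{equation}

Fix $q>\max\{n,p\}$. For $x\in M$, pull the metric and all functions back to the unit ball of $T_xM$ by $\exp_x$. The pulled back metric is uniformly equivalent to the Euclidean one, and its injectivity radius near $0$ is bounded below. By the harmonic radius estimates~\cite{an,hh}, there are harmonic coordinates on a ball of uniform radius around $0$ in which the metric is uniformly elliptic and bounded in $W^{m+2,q}$. In particular it is bounded in $C^{m+1,\alpha}$ with $\alpha=1-n/q$.

In these coordinates $\Delta=g^{ab}\partial_a\partial_b$. Apply interior elliptic estimates successively to $\Delta^lu,\dots,\Delta u$ and $u-\chi_R(x)$, with $l$ large. By \eqref{eq:heat}, the $C^{m+3}$ norm of $u-\chi_R(x)$ is at most $C/R$ on a ball $B\subset T_xM$ whose radius does not depend on $x$. The tensor $\nabla^ju$ involves at most $j-1$ derivatives of the metric. Hence
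\[
|\nabla^ju|\le C/R\quad(1\le j\le m+2),\qquad\|\nabla^{m+3}u\|_{L^q(B)}\le C/R.
\]
By H\"older's inequality and the embedding $W^{1,p}(B)\subset L^{pq/(q-p)}(B)$,
\[
\int_B|f|^p|\nabla^{m+3}u|^p\,dv\le CR^{-p}\int_B\big(|f|^p+|df|^p\big)\,dv.
\]
The geodesic flow preserves the Liouville measure, so $\int_M\int_BH(\exp_xv)\,dv\,dx=|B|\int_MH$ for every $H\ge0$. Integrating the previous inequality over $x$ therefore gives
\[
\|f\nabla^{m+3}u\|_{L^p(M)}\le CR^{-1}\|f\|_{W^{1,p}(M)}.
\]

Now let $\tilde\chi_R=\eta(2u-\frac12)$. For large $R$, \eqref{eq:heat} shows that this function has compact support and equals $1$ where $\chi_R=1$. Its derivatives of orders $1,\dots,m+2$ are $O(1/R)$, and $|\nabla^{m+3}\tilde\chi_R|\le C|\nabla^{m+3}u|+C/R$. By the Leibniz rule, $\tilde\chi_Rf\to f$ in $W^{k,p}(M)$ whenever $f\in W^{k,p}(M)$ and $k\le m+3$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:class}}
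The positive statements are Theorem~\ref{th:growth}(i) with constant $\lambda$ and Proposition~\ref{prop:pos}. The counterexamples are the manifolds of Propositions~\ref{prop:cone}, \ref{prop:cusp} and~\ref{prop:CH}, the last one with $\varepsilon_0<1$. By Lemma~\ref{lem:prod} we may multiply them by a Euclidean space to reach any higher dimension. This preserves the curvature bounds and the Cartan--Hadamard property. \qed

\begin{remark}
Corollary~\ref{cor:codim} is not a criterion for arbitrary manifolds. A hyperbolic cusp has finite area and yet does not obstruct density, by Proposition~\ref{prop:pos}. Conversely, the manifold in Proposition~\ref{prop:CH} has no end of finite volume. We do not know whether $(D_{2,2})$ holds on every Cartan--Hadamard manifold.
\end{remark}

\end{document}
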